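\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\Smix}{S_{\rm mix}}
\newcommand{\Spure}{S_{\rm pure}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Multiplicities of bifurcation sets and Newton diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a holomorphic germ $f:(\C^n,0)\to(\C,0)$ with an isolated critical point of Milnor number $\mu$, and a versal deformation $\{f_\theta\}$ of it, see \cite{AVGL}. By critical points of $f_\theta$ we mean those which lie near the origin.

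\begin{definition}[see \cite{AVGL,V17}]
The {\em caustic} consists of those $\theta$ for which some critical point of $f_\theta$ is degenerate. The {\em Maxwell set}, the {\em mixed Stokes' set} and the {\em pure Stokes' set} are the closures of the sets of $\theta$ for which the values $v_i$ of $f_\theta$ at some distinct critical points satisfy, respectively,
$$v_1=v_2,\qquad 2v_1=v_2+v_3,\qquad v_1+v_2=v_3+v_4 .$$
\end{definition}

The multiplicities of these four hypersurfaces at $\theta=0$ depend only on $f$. We denote them by $C(f)$, $M(f)$, $\Smix(f)$ and $\Spure(f)$. Vassiliev \cite{V16,V17} found the first three for the Pham singularities
\begin{equation}\label{pham}
z_1^{a_1+1}+\dots+z_n^{a_n+1},
\end{equation}
and the fourth for $n=1$ and for $n=2$ with odd $a_1,a_2$. He posed the problem of expressing all four, for a generic function with a given Newton diagram, through this diagram, as Kouchnirenko's theorem \cite{Kou} does for $\mu$.

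We solve this problem in any number of variables and for any diagram of an isolated singularity, convenient or not. For the caustic and the Maxwell set the answer is a closed formula in terms of lattice indices (Theorem \ref{main}). For the Stokes' sets the general answer (Theorem \ref{stokes}) is finite and explicit but less simple, since it also involves the coefficients of certain power series. These coefficients are not needed in the cases of Theorems \ref{mixed} and \ref{purepham}, which include all Pham singularities.

The method also solves a global problem. For Laurent polynomials in $n$ variables with an arbitrary set of monomials, it gives all vertices of the Newton polytope of the Lyashko--Looijenga discriminant, that is, of the discriminant of the critical values (Theorem \ref{global}). For $n=1$ the corresponding problem was solved by Voorhaar \cite{Vo}, see also \cite{EV}; the greatest common divisors in her formula are the one-dimensional case of our indices. Earlier Esterov \cite{Es} described the tropical fans of the global caustic and Maxwell set by means of characteristic classes. As explained in \cite{Vo}, that description does not directly give the vertices.

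Our sums run over iterated circuits, a notion taken from \cite{Es}. The description of the leading terms of critical {\em points} by such flags (Lemma \ref{points}) is essentially known, cf.\ \cite{DFS} and the leading term equations of \cite{FOOO}. The main new step is Lemma \ref{key}: these leading terms alone determine the order of the difference of any two critical {\em values}, however many terms of the two values cancel.

By the semicontinuity noted in \cite{V17}, our formulas bound from below the multiplicities of all isolated singularities with the given diagram. For the use of these numbers in the enumeration of real morsifications, see \cite[\S 6]{V17}.

\section{Statements of main theorems}

\subsection{Iterated circuits}\label{circ}

Let $A\subset\Z^n\setminus\{0\}$ be a finite set generating the group $\Z^n$. Denote by $[a]$, $a\in A$, the standard basis of $\Q^A$, and fix a total order on $\Q^A$ compatible with addition.

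\begin{definition}[cf.\ \cite{Es}]
Let $T=(B_1,\dots,B_m)$ be a sequence of subsets of $A$, called {\em blocks}. Let $V_j\subset\Q^n$ be the linear span of $B_1\cup\dots\cup B_j$, $V_0=0$, and $n_j=\dim V_j/V_{j-1}$. We call $T$ an {\em iterated circuit} if $V_m=\Q^n$ and, for every $j$, we have $|B_j|=n_j+1\ge2$ and there are non-zero rational numbers $\lambda_a$ with
$$\sum_{a\in B_j}\lambda_a=1,\qquad \sum_{a\in B_j}\lambda_a\,a\in V_{j-1}.$$
\end{definition}

Every linear relation among the points of $B_j$ modulo $V_{j-1}$ is then proportional to $(\lambda_a)$. Hence $B_j$ does not meet $V_{j-1}$, and the differences between one point of $B_j$ and the others form a basis of $V_j/V_{j-1}$. Let $\Lambda_j$ be the group generated by the differences $a-b$ with $a,b\in B_i$, $i\le j$. It spans $V_j$, and $\Lambda_m\cap V_j=\Lambda_j$. Put
$$d_T=[\Z^n:\Lambda_m].$$

There is a unique linear map $u_T:\Q^n\to\Q^A$ such that $u_T(a-b)=[b]-[a]$ whenever $a,b$ lie in one block. The {\em height} of a point $a\in A$ is
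$$s_T(a)=[a]+u_T(a).$$
All points of $B_j$ have the same height
\begin{equation}\label{hj}
h_j=\sum_{a\in B_j}\lambda_a[a]+u_T\Bigl(\sum_{a\in B_j}\lambda_a a\Bigr).
\end{equation}
The last summand is supported on $B_1\cup\dots\cup B_{j-1}$.

\begin{definition}
An iterated circuit $T$ is {\em admissible} if, for every $j$, the block $B_j$ is exactly the set of lowest points of $A\setminus V_{j-1}$.
\end{definition}

In this case $h_1<\dots<h_m$. Let $\TT$ be some set of admissible iterated circuits, and let $H\subset\Q^A$ be a {\em lower set}, that is, $\gamma'<\gamma\in H$ implies $\gamma'\in H$. Given $T\in\TT$, let $B_1,\dots,B_j$ be its blocks with heights in $H$, and let $G_T(H)$ be the group generated by all $a\in A$ with $s_T(a)\in H$. Then $\Lambda_j\subset G_T(H)\subset V_j$. Put
\begin{equation}\label{NT}
N_T(H)=\frac{1}{[G_T(H):\Lambda_j]}\sum_{T'}d_{T'},
\end{equation}
where the sum is over all $T'\in\TT$ whose blocks with heights in $H$ are exactly $B_1,\dots,B_j$.

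\subsection{Maxwell set and caustic}\label{local}

Let $I$ be a monomial ideal contained in the square of the maximal ideal and containing a function with an isolated singularity. For a Newton diagram, take the ideal generated by all monomials on or above the diagram. Let $\mu$ be the least Milnor number of a function in $I$, and let $R$ be an integer greater than $\mu$ and than the degrees of the minimal generators of $I$. A statement holds for {\em generic} $f\in I$ if it holds whenever the $R$-jet of $f$ avoids some proper algebraic subset of the space of such jets.

Let $A_0$ consist of the basis vectors $e_1,\dots,e_n$ of $\Z^n$ and the exponents of the minimal generators of $I$. Let $A_R$ consist of the exponents of all monomials of degrees $1,\dots,R$. Take either of these sets as $A$. Define a linear function $w:\Q^A\to\Q$ by
$$w([a])=0\ \mbox{ if } z^a\in I,\qquad w([a])=1\ \mbox{ otherwise},$$
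and choose any order such that $w(\gamma)>0$ implies $\gamma>0$. For example, compare first the values of $w$ and then the coordinates lexicographically. Let $\TT$ be the set of admissible iterated circuits with $w(u_T(e_i))>0$ for all $i$. For real $t$ put $N_T(t)=N_T(\{\gamma: w(\gamma)\le t\})$.

\begin{theorem}\label{main}
For generic $f\in I$ we have $\mu=\sum_{T\in\TT}d_T$ and
\begin{align}
C(f)&=\sum_{T\in\TT}d_T\; w\Bigl(\sum_j n_jh_j-2u_T(e_1+\dots+e_n)\Bigr),\label{fC}\\
3C(f)+2M(f)&=\sum_{T\in\TT}d_T\int_0^\infty\bigl(N_T(t)-1\bigr)\,dt.\label{fM}
\end{align}
\end{theorem}

The integrals are finite sums, because $N_T(t)$ is a step function equal to $1$ for large $t$.

\subsection{Mixed Stokes' set}

\begin{theorem}\label{mixed}
For generic $f\in I$,
\begin{equation}\label{fS}
\Smix(f)\ \ge\ \sum_{T\in\TT}d_T\int_0^\infty\binom{N_T(t)-1}{2}\,dt .
\end{equation}
Equality holds if $\TT$ has only one element, and also if all $d_T$ are odd.
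\end{theorem}

\subsection{Both Stokes' sets in general}

Introduce variables $c_a$, $a\in A$. A {\em monomial} will be an expression $\kappa c^\gamma$ with $\kappa\in\C^*$, $\gamma\in\Q^A$. The least exponent of a series of monomials is denoted by $\nu$. For an iterated circuit $T$, the binomial system
\begin{equation}\label{binom}
c_ax^a/\lambda_a=c_bx^b/\lambda_b\qquad(a,b\mbox{ in one block})
\end{equation}
prescribes the character $a\mapsto x^a$ on $\Lambda_m$. So it has $d_T$ solutions $x=(x_1,\dots,x_n)$ in monomials, and $\nu(x^a)=u_T(a)$ for each of them.

Now take $A=A_R$ and $T\in\TT$. Let $s^1<\dots<s^r$ be the values of $s_T$, and $L_p=s_T^{-1}(s^p)$. Put $\lambda_a=1$ for the points outside the blocks. In new variables $Y_1,\dots,Y_r$ set
$$l_a=\sum_q s^q_aY_q,\qquad \eta_a=\frac{l_a}{\lambda_aY_p}\quad(a\in L_p).$$
We will see that $\eta_a$ is a polynomial with constant term $1$ in the ratios $Y_{q+1}/Y_q$. For $k\in\Z^r$ put $\gamma=\sum k_ps^p$, expand
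$$(Y_1+\dots+Y_r)\,\prod_{a\in A}\eta_a^{-\gamma_a}\;
\det\Bigl(Y_q\sum_{a\in A}\frac{s^p_as^q_a}{l_a}\Bigr)_{p,q=1}^r$$
in powers of these ratios, and let $\beta_T(k)\in\Q$ be the coefficient of $Y^k$. To a solution $x$ of (\ref{binom}) attach the series
\begin{equation}\label{series}
v_x=\sum_k\beta_T(k)\,X_1^{k_1}\cdots X_r^{k_r},\qquad X_p=\sum_{a\in L_p}c_ax^a .
\end{equation}
Here $X_p$ is a monomial with exponent $s^p$. All $T\in\TT$ together give $\mu$ solutions $x$.

\begin{theorem}\label{stokes}
For generic $f\in I$,
\begin{align*}
\Smix(f)&=\frac12\sum w\bigl(\nu(2v_x-v_{x'}-v_{x''})\bigr),\\
\Spure(f)&=\frac18\sum w\bigl(\nu(v_x+v_{x'}-v_{x''}-v_{x'''})\bigr),
\end{align*}
where the sums are over ordered tuples of distinct solutions. The formulas remain true if each series $(\ref{series})$ is replaced by the finite sum of its terms whose exponents satisfy $|\gamma_a|\le2(R+1)^{5(n+1)}$ for all $a$.
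\end{theorem}

\begin{theorem}\label{purepham}
Let $f$ be any Pham singularity $(\ref{pham})$, and let $G\subset(\C^*)^n$ be the product of the groups of roots of unity of orders $a_1,\dots,a_n$. Then
$$\Spure(f)=\frac18\sum\Bigl(1+\min_b\ \sum_{i=1}^n\frac{b_i}{a_i}\Bigr).$$
The outer sum is over ordered quadruples of distinct $g_1,\dots,g_4\in G$, and the minimum is over all $b\in\Z^n_{\ge0}$ with $g_1^b+g_2^b\ne g_3^b+g_4^b$.
\end{theorem}

\subsection{Laurent polynomials}

Let $A$ and the order be arbitrary, as in \S\ref{circ}. Let $\TT$ now be the set of all admissible iterated circuits, and $N=\sum_{T\in\TT}d_T$. Let $\sigma_1<\dots<\sigma_K$ be all the vectors $s_T(a)$ with $T\in\TT$, $a\in A$. Put
$$P_0=N(N-1),\qquad P_i=\sum_{T\in\TT}d_T\bigl(N_T(\{\gamma\le\sigma_i\})-1\bigr).$$

\begin{theorem}\label{global}
A generic Laurent polynomial $F=\sum_{a\in A}c_az^a$ has $N$ critical points in $(\C^*)^n$, and its values $v_i$ at them are distinct. The rational function $D_A(c)=\prod_{i\ne j}(v_i-v_j)$ satisfies
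\begin{equation}\label{vertex}
\nu(D_A)=\sum_{i=1}^K(P_{i-1}-P_i)\,\sigma_i .
\end{equation}
\end{theorem}

If $N>0$, the $(A\cup\{0\})$-discriminant is therefore $\Delta=\ell(c)\prod_i(c_0+v_i)$ for some polynomial $\ell$. The {\em Lyashko--Looijenga discriminant} is the discriminant $\pm\ell^{2N-2}D_A$ of $\Delta$ with respect to $c_0$. The vertices of its Newton polytope are exactly the vectors
$$(2N-2)\,\nu(\ell)+\sum_i(P_{i-1}-P_i)\,\sigma_i$$
obtained from all orders. The vector $\nu(\ell)$ comes from an extreme monomial of $\Delta$, and is given by \cite[Theorem 1.2]{DFS}.

\begin{remark}
Besides the caustic and the Maxwell set, this discriminant may vanish on hypersurfaces over which critical points leave $(\C^*)^n$. We do not split off these factors in general. Suppose, however, that $0$ is interior to the convex hull of $A$ and that the points of $A$ on each facet are affinely independent. Then by \cite{Kou} the number of critical points, counted with multiplicities, is constant on $(\C^*)^A$. So $D_A$ is a Laurent polynomial, and its zeros are exactly the polynomials with a degenerate critical point or two equal critical values.
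\end{remark}

\subsection{Examples}

In the first three examples $A=A_0$, and we write $w(u_T(e_i))$ and $w(h_j)$ simply as $u_i$ and $h_j$. The lists of iterated circuits are complete, because their numbers $d_T$ add up to $\mu$.

\begin{example}\label{expham}
A generic element of $I=(z_1^{a_1+1},\dots,z_n^{a_n+1})$ is reduced to (\ref{pham}) by a change of coordinates. Here $\TT$ has one element, with blocks $\{e_j,(a_j+1)e_j\}$, $u_j=1/a_j$ and $h_j=1+1/a_j$. The number $N_T(t)$ is the product of those $a_j$ for which $h_j>t$. Theorems \ref{main} and \ref{mixed} give the formulas of \cite{V16,V17} for $C$, $M$ and $\Smix$.
\end{example}

\begin{example}
For the Newton diagram of $z_1^9+z_2^4$ the only element of $\TT$ has blocks $\{e_1,9e_1\}$ and $\{(7,1),(0,4)\}$. Here $d_T=24$, $u=(1/8,7/24)$, $h_1=9/8$, $h_2=7/6$, and $N_T(t)$ takes the values $24,3,1$. A generic function with this diagram thus has $C=35$ and $M=259$, whereas $z_1^9+z_2^4$ itself has $C=37$ and $M=260$.
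\end{example}

\begin{example}
Let $I=(z_1z_2z_3,z_1^p,z_2^q,z_3^r)$ with $p\ge q\ge r\ge4$, so that $\mu=p+q+r-1$. One element of $\TT$ has the single block $\{e_1,e_2,e_3,(1,1,1)\}$, with $d_T=2$ and $u_i=1/2$. Another has blocks $\{e_1,pe_1\}$ and $\{e_2,e_3,(1,1,1)\}$, with $d_T=p-1$, $u_1=1/(p-1)$ and $u_2=u_3=1-u_1$. Two similar ones correspond to the other axes. For these hyperbolic singularities we obtain
$$C=p+q+r+3,\qquad M=\binom{\mu}{2}-p+r-4 .$$
\end{example}

\begin{example}
Let $A=\{-3,-1,1,2,4\}$, and let the order refine the weight $-(3,5,2,5,1)$. Formula (\ref{vertex}) gives $(-7,25,2,43,-21)$. In \cite{Vo} the caustic is counted once and not three times, so we subtract twice the least exponent $(-1,5,0,5,-2)$ of the product of the values of $z^2F''$ at the critical points. The result $(-5,15,2,33,-17)$ agrees with the vertex $(37,15,2,33,39)$ found there, which is defined up to a shift of the first and last coordinates.
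\end{example}

\section{Proof of Theorem \ref{main}}

Following \cite{V17}, we express the multiplicities as orders of products. Consider the expressions
\begin{equation}\label{four}
\Hess f_\theta,\qquad v_1-v_2,\qquad 2v_1-v_2-v_3,\qquad v_1+v_2-v_3-v_4,
\end{equation}
where $\Hess$ is the Hessian determinant. Multiply the first over all critical points of $f_\theta$, and the others over all ordered tuples of distinct critical points. The four products are bounded and holomorphic outside the caustic, so they extend holomorphically across it.

We use two standard properties of versal deformations \cite{AVGL}. Outside the caustic, the $\mu$ critical values are part of a local coordinate system on the base. Near a generic point of the caustic, two of them have the form $v_0\pm\delta^{3/2}$, the corresponding Hessians have order $\delta^{1/2}$, and $\delta$, $v_0$ and the other $\mu-2$ values are part of a coordinate system. It follows that the orders of our products on a generic line through $\theta=0$ are
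\begin{equation}\label{orders}
C,\qquad 3C+2M,\qquad 2\Smix,\qquad 8\Spure .
\end{equation}

We first study the factors (\ref{four}) for a polynomial with indeterminate coefficients. In \S\S\ref{sp}--\ref{sv} the set $A$ and the order are arbitrary.

\subsection{Critical points}\label{sp}

Let $\K$ be the field of series $\sum\kappa_\gamma c^\gamma$ with complex coefficients and well-ordered sets of exponents $\gamma\in\Q^A$. It contains $\C(c)$, and $\nu$ is a valuation on it, with $\nu(0)=\infty$. The lowest term of a series is denoted by $\ini$. The field $\K$ is algebraically closed \cite{ML}, so Hensel's lemma holds in it. Elements of positive valuation can be substituted into formal power series \cite{Ne}, in particular into $\exp\xi$ and $\log(1+\xi)$.

Let $Z\subset(\K^*)^n$ be the set of critical points of $F=\sum c_az^a$. Put $y_a(z)=c_az^a$ and $v(z)=F(z)=\sum_ay_a(z)$. The condition $z\in Z$ reads
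\begin{equation}\label{crit}
\sum_{a\in A}y_a(z)\,a=0 .
\end{equation}

\begin{lemma}\label{points}
The map $z\mapsto\ini z$ is a bijection from $Z$ onto the disjoint union, over all admissible $T$, of the solution sets of $(\ref{binom})$. If $Z_T\subset Z$ is the part corresponding to $T$, then for $z\in Z_T$
\begin{equation}\label{hess}
\nu(\Hess F(z))=\sum_jn_jh_j-2u_T(e_1+\dots+e_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in Z$, and let $u$ be the linear map with $u(a)=\nu(z^a)$. Starting from $V_0=0$, let $B_j$ be the set of points of $A\setminus V_{j-1}$ at which $\nu(y_a)=[a]+u(a)$ is least, and let $V_j$ be spanned by $V_{j-1}$ and $B_j$. We stop at $V_m=\Q^n$. The lowest terms of (\ref{crit}) modulo $V_{j-1}$ give
\begin{equation}\label{lead}
\sum_{a\in B_j}\ini(y_a)\,a\equiv0\pmod{V_{j-1}},
\end{equation}
so $|B_j|\ge n_j+1$.

Choose $b_j\in B_j$. The vectors $u(a-b_j)=[b_j]-[a]$, for all $j$ and all $a\in B_j\setminus\{b_j\}$, are linearly independent. Hence so are the vectors $a-b_j\in\Q^n$. Since $\sum n_j=n$, we get $|B_j|=n_j+1$, and the differences coming from $B_1,\dots,B_j$ form a basis of $V_j$. So the points of $B_j$ satisfy only one relation modulo $V_{j-1}$, up to a factor, and the sum of its coefficients is not zero. By (\ref{lead}) these coefficients are proportional to the $\ini y_a$, and hence do not vanish. Thus $T=(B_1,\dots,B_m)$ is an admissible iterated circuit, $u=u_T$, and $\ini z$ solves (\ref{binom}). An admissible $T$ is determined by $u_T$, so different $T$ have disjoint solution sets.

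Conversely, let $T$ be admissible and let $x$ solve (\ref{binom}). Then $c_ax^a=\lambda_aW_j$ for $a\in B_j$, where $W_j$ is a monomial with exponent $h_j$. For each $j$ choose $n_j$ linear forms $\omega$ on $\Q^n$ which vanish on $V_{j-1}$ and are coordinates on $V_j/V_{j-1}$. Put $z_i=x_i\zeta_i$. Then (\ref{crit}) is equivalent to the $n$ equations
$$W_j^{-1}\sum_{a\in A}\omega(a)\,c_ax^a\zeta^a=0 .$$
By admissibility their coefficients have valuations $\ge0$, and their reductions are $\sum_{a\in B_j}\omega(a)\lambda_a\zeta^a=0$. The point $\zeta=(1,\dots,1)$ solves the reduced system.

Suppose that $\xi$ lies in the kernel of the Jacobi matrix at this point. Then $(\lambda_a\langle a,\xi\rangle)_{a\in B_j}$ is a relation modulo $V_{j-1}$, so $\langle a,\xi\rangle$ is constant on each block. Hence $\xi$ vanishes on $\Lambda_m$, and $\xi=0$. By Hensel's lemma there is exactly one $z\in Z$ with $\ini z=x$.

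At this point the Jacobian of our $n$ equations has valuation $0$. Therefore the determinant of the matrix $\bigl(\sum_a y_aa_ia_k\bigr)_{i,k}$ has valuation $\sum n_jh_j$. By (\ref{crit}) this matrix equals $(z_iz_k\,\partial^2F/\partial z_i\partial z_k)$, which gives (\ref{hess}).
\end{proof}

\subsection{Distances between critical values}\label{sv}

\begin{lemma}\label{deriv}
For any complex numbers $\alpha_z$, $z\in Z$,
$$\nu\Bigl(\sum_z\alpha_zv(z)\Bigr)=\min_{a\in A}\ \nu\Bigl(\sum_z\alpha_zy_a(z)\Bigr).$$
\end{lemma}

\begin{proof}
The inequality $\ge$ follows from $v=\sum y_a$. For the other one we use the classical rule for differentiating a critical value in a parameter. Let $\partial_a$ be the derivation of $\K$ which multiplies each term $\kappa_\gamma c^\gamma$ by $\gamma_a$. It does not decrease $\nu$. Since $z$ is critical, the chain rule gives $\partial_av(z)=y_a(z)$.
\end{proof}

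\begin{lemma}\label{key}
For distinct $z,z'\in Z$,
$$\nu\bigl(v(z)-v(z')\bigr)=\min_{a\in A}\ \nu\bigl(\ini y_a(z)-\ini y_a(z')\bigr)<\infty .$$
\end{lemma}

\begin{proof}
Write $y_a,v$ and $y'_a,v'$ for the values at $z$ and $z'$. Denote $\nu(v-v')$ by $\rho$ and the minimum by $\sigma$. Let $E=\{a:\ini y_a=\ini y'_a\}$. By Lemma \ref{points} we have $\ini z\ne\ini z'$. As $A$ generates $\Z^n$, this implies $E\ne A$ and $\sigma<\infty$. For $a\notin E$,
$$\nu(y_a-y'_a)=\nu(\ini y_a-\ini y'_a)=\min(\nu(y_a),\nu(y'_a)).$$
So $\rho\le\sigma$ by Lemma \ref{deriv}.

Write $z'_i/z_i=\ini(z'_i/z_i)\exp\xi_i$ with $\nu(\xi_i)>0$, and put $\xi_a=\langle a,\xi\rangle$. Then $y'_a=y_a\exp\xi_a$ for $a\in E$. By (\ref{crit}) we have $\sum_ay_a\xi_a=0$, and therefore
$$v'-v=\sum_{a\in E}y_a(\exp\xi_a-1-\xi_a)+\sum_{a\notin E}(y'_a-y_a-y_a\xi_a).$$
Every term of the second sum has valuation $\ge\sigma$. Every non-zero term of the first sum has valuation
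$$\nu(y_a)+2\nu(\xi_a)>\nu(y_a)+\nu(\xi_a)=\nu(y'_a-y_a)\ge\rho,$$
where the last inequality is Lemma \ref{deriv} again. If $\rho<\sigma$, all terms would have valuations greater than $\rho=\nu(v'-v)$, which is impossible.
\end{proof}

The next lemma generalizes the nested collections of critical values found in \cite[Lemma 1]{V17}.

\begin{lemma}\label{count}
Let $\TT$ be a set of admissible iterated circuits, $T\in\TT$, $z\in Z_T$, and let $H$ be a lower set. Then $N_T(H)$ is the number of points $z'\in\bigcup_{T'\in\TT}Z_{T'}$, including $z$ itself, for which $\nu(v(z)-v(z'))\notin H$.
\end{lemma}

\begin{proof}
Let $z'\in Z_{T'}$. By Lemma \ref{key} the condition means that
\begin{equation}\label{agree}
\ini y_a(z)=\ini y_a(z')\quad\mbox{whenever }s_T(a)\in H\mbox{ or }s_{T'}(a)\in H .
\end{equation}
If it holds, then $s_T=s_{T'}$ at all these points. By admissibility $T$ and $T'$ then have the same blocks with heights in $H$.

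Now fix $T'$ with the same such blocks $B_1,\dots,B_j$ as $T$. Then $u_T=u_{T'}$ on $V_j$, and neither height of a point of $A\setminus V_j$ lies in $H$. So (\ref{agree}) says that the characters $\ini z'$ and $\ini z$ coincide on $G_T(H)$. The system (\ref{binom}) for $T'$ prescribes $\ini z'$ on the lattice $\Lambda'$ generated by the differences within the blocks of $T'$. We have $G_T(H)\cap\Lambda'=\Lambda_j$, and the two prescriptions agree on $\Lambda_j$. By Lemma \ref{points} the number of suitable $z'\in Z_{T'}$ is thus
$$[\Z^n:G_T(H)+\Lambda']=d_{T'}/[G_T(H):\Lambda_j].$$
Summing over $T'$ gives (\ref{NT}).
\end{proof}

\subsection{Return to the singularity}\label{return}

Take $A=A_R$, with the order and the set $\TT$ of \S\ref{local}. A germ with Milnor number $\mu$ is equivalent to its $R$-jet, so we may assume that $f=\sum f_az^a$, where $a\in A$ and $z^a\in I$. Adding all polynomials of degree $\le R$ gives a versal deformation. Constant terms do not affect (\ref{four}). So we need the orders of (\ref{four}) along the line $f+\varepsilon\varphi$ with generic $\varphi=\sum_{a\in A}\varphi_az^a$. This polynomial is obtained from $F$ by the substitution
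$$c_a=f_a+\varepsilon\varphi_a\quad(z^a\in I),\qquad c_a=\varepsilon\varphi_a\quad(z^a\notin I).$$

The polynomial $F$ has no critical points in $\K^n$ outside $(\K^*)^n$. Indeed, at a critical point the $n$ coefficients $c_{e_i}$ are polynomials in $z$ and the other coefficients. Since all $c_a$ are algebraically independent, so are $z_1,\dots,z_n$, and in particular they are not zero. The set $Z$ is finite, so its points are algebraic over $\C(c)$.

First treat $f_a,\varphi_a$ as indeterminates. Our substitution embeds $\C(c)$ in the field of Puiseux series in $\varepsilon$ over the algebraic closure of $\C(f_a,\varphi_a)$. The leading coefficients of the $c_a$ are algebraically independent, so the order in $\varepsilon$ coincides on $\C(c)$ with the valuation $w\circ\nu$. Any two extensions of a valuation to the algebraic closure are conjugate. Hence the critical points of $f+\varepsilon\varphi$ can be identified with the points of $Z$ in such a way that the order in $\varepsilon$ of every polynomial in them and in $c$ equals $w\circ\nu$ of it.

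These critical points are algebraic Puiseux series, so by Eisenstein's theorem their coefficients lie in a finitely generated ring. They can therefore be specialized at all complex $(f_a,\varphi_a)$ outside a proper algebraic subset. After enlarging this subset, the specialized series are distinct, they exhaust the critical points, and the orders of their coordinates and of the factors (\ref{four}) are unchanged. For generic $f$ the remaining $\varphi$ form a dense open set, which includes generic lines.

The critical points tending to $0$ with $\varepsilon$ are those whose coordinates have positive orders. They form the set $\bigcup_{T\in\TT}Z_T$. So $\mu=\sum d_T$, and we have proved the following statement.

\begin{lemma}\label{transfer}
For generic $f\in I$, the numbers $(\ref{orders})$ are the sums of the values of $w\circ\nu$ on the expressions $(\ref{four})$, formed for $F$ and for all ordered tuples of distinct points of $\bigcup_{T\in\TT}Z_T$. \qed
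\end{lemma}

Formula (\ref{fC}) now follows from (\ref{hess}). The numbers $w(\nu(v(z)-v(z')))$ are positive. By Lemma \ref{count}, exactly $\sum_Td_T(N_T(t)-1)$ of them exceed $t$. Integration over $t$ gives (\ref{fM}). Theorem \ref{main} is proved for $A=A_R$.

\subsection{Passage from $A_R$ to $A_0$}\label{reduce}

An order chosen for $A_0$ extends to $A_R$: compare the values of $w$, then the projections to $\Q^{A_0}$, and then the remaining coordinates lexicographically. We show that the two sets then have the same $\TT$ and the same functions $N_T(t)$.

Let $T$ belong to the set $\TT$ of either of them, and write $\bar s=w\circ s_T$, $\bar u=w\circ u_T$. By (\ref{hj}) we have $h_1=\sum_{a\in B_1}\lambda_a[a]$. Since $w(h_1)>0$, the block $B_1$ contains a point $a$ with $z^a\notin I$. Thus $w(h_1)=1+\bar u(a)>1$, and so $\bar s>1$ on $A_0$.

Let $a\in A_R\setminus A_0$. If $z^a\notin I$, then $a$ is a sum of at least two vectors $e_i$, and $\bar s(a)=1+\bar u(a)$ exceeds $\bar s(e_i)=1+\bar u(e_i)$ for each of them. If $z^a\in I$, then $a$ is the sum of the exponent $b$ of a minimal generator and of at least one vector $e_i$. In this case $\bar s(a)=\bar s(b)+\sum\bar u(e_i)$ exceeds both $\bar s(b)$ and each of these $\bar s(e_i)$.

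So $a$ is always a sum of points of $A_0$ with smaller values of $\bar s$. Such a point is never among the lowest points outside a linear subspace, and it does not enlarge the groups $G_T(H)$. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{mixed}}

By \S\ref{reduce} we may take $A=A_R$. Let $v_1,v_2,v_3$ be the values of $F$ at three distinct points of $\bigcup_{T\in\TT}Z_T$, and $\sigma=\min\nu(v_i-v_j)$. Clearly $\nu(2v_1-v_2-v_3)\ge\sigma$. By Lemma \ref{count}, the number of ordered triples with $w(\sigma)>t$ is $2\sum_Td_T\binom{N_T(t)-1}{2}$. Together with Lemma \ref{transfer} this gives (\ref{fS}).

By Lemma \ref{key} there is $a\in A$ for which two of the three monomials $\ini y_a$ have a difference of valuation $\sigma$. None of the three has an exponent below $\sigma$, since by the same lemma they would then all coincide. So the coefficients $\kappa_1,\kappa_2,\kappa_3$ of $c^\sigma$ in the three series $y_a$ are not all equal, and the non-zero ones are leading coefficients.

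Suppose that two of them, coming from points of $Z_T$ and $Z_{T'}$, are non-zero. We claim that their ratio is a $d_T$-th root of unity. By the proof of Lemma \ref{count}, $T$ and $T'$ have the same blocks $B_1,\dots,B_j$ below $\sigma$. If $a\in V_j$, then $d_Ta\in\Lambda_j$. The two systems (\ref{binom}) prescribe the same character on $\Lambda_j$, and the claim follows. If $a\notin V_j$, then $\sigma$ is the height of the next block of both $T$ and $T'$. By (\ref{hj}) this block is the part of the support of $\sigma$ outside $V_j$. So it is also common, and the same argument applies with $j+1$.

In particular, all non-zero $\kappa_i$ have the same absolute value. The equality $2\kappa_1=\kappa_2+\kappa_3$ is then possible only if $\kappa_1=0$ and $\kappa_2=-\kappa_3\ne0$. This cannot happen if all $d_T$ are odd. Nor can it happen if $\TT$ has one element, because then the three series $y_a$ have equal valuations. In both cases Lemma \ref{deriv} gives $\nu(2v_1-v_2-v_3)=\sigma$ for every triple. \qed

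\section{Proofs of Theorems \ref{stokes} and \ref{purepham}}

\subsection{Proof of Theorem \ref{stokes}}

The two formulas follow from Lemma \ref{transfer} and the next statement.

\begin{lemma}
If $z\in Z_T$ and $x=\ini z$, then $v(z)$ is the series $(\ref{series})$.
\end{lemma}

\begin{proof}
Divide $A$ into $|A|-n$ parts, namely the blocks and the remaining single points. The coordinates of any vector $u_T(b)$ have zero sum on each part, and the linear map $[a]\mapsto a$ sends $u_T(b)$ to $-b$. So $s_T(b)$ is a linear relation among the points of $A$, whose coefficients have sum $1$ on the part containing $b$ and sum $0$ on every other part. It follows that our parts are the sets $L_p$, that $s^1,\dots,s^r$ form a basis of the space of relations, and that
\begin{equation}\label{dual}
\sum_{a\in L_q}s^p_a=\delta_{pq}.
\end{equation}

If $b\in V_j\setminus V_{j-1}$, then $s_T(b)\ge h_j$ and $u_T(b)$ is supported on $B_1\cup\dots\cup B_j$. Hence, for $a\in L_p$, we have $s^q_a=0$ if $q<p$. Also $s^p_a=\lambda_a$, by (\ref{hj}) for a block and by (\ref{dual}) for a single point. Thus
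$$\eta_a=1+\sum_{q>p}\frac{s^q_a}{\lambda_a}\,\frac{Y_q}{Y_p},$$
as asserted before the theorem.

By (\ref{crit}) the vector $(y_a(z))$ is a relation. By (\ref{dual}) we therefore have $y_a=l_a(Y)$, where $Y_p=\sum_{a\in L_p}y_a$. Here $\ini Y_p=X_p$ and $v(z)=\sum Y_p$. Write $z_i=x_i\exp\xi_i$. For $a\in L_p$ we have $y_a=\lambda_aX_p\exp\langle a,\xi\rangle$, that is,
$$\langle a,\xi\rangle=\log(Y_p/X_p)+\log\eta_a .$$
Since $\sum_as^p_a\langle a,\xi\rangle=0$, formula (\ref{dual}) gives
\begin{equation}\label{change}
X_p=Y_p\prod_a\eta_a^{s^p_a}.
\end{equation}

Regard (\ref{change}) as a formal change of variables. In the coordinates $Y_1,Y_2/Y_1,\dots,Y_r/Y_{r-1}$ it multiplies each coordinate by a power series in the last $r-1$ of them with constant term $1$. So it is invertible, and $\sum Y_p$ equals $X_1$ times a power series in the ratios $X_{p+1}/X_p$. These ratios have positive valuations, so this identity holds in $\K$.

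For such a change of variables, the Lagrange inversion formula in Jacobi's form (see \cite{Ge}) says the following. The coefficient of $X^k$ in a Laurent series $\Phi$ is the constant term in $Y$ of
$$\Phi\,X^{-k}\det(\partial\log X_p/\partial\log Y_q).$$
By (\ref{change}) and (\ref{dual}),
$$X^{-k}=Y^{-k}\prod_a\eta_a^{-\gamma_a},\qquad
\frac{\partial\log X_p}{\partial\log Y_q}=Y_q\sum_a\frac{s^p_as^q_a}{l_a}.$$
For $\Phi=\sum Y_p$ the coefficient is thus $\beta_T(k)$.
\end{proof}

It remains to bound the exponents. Let $N=|Z|$, and let
$$\Delta=\ell(c)\prod_{z\in Z}(c_0+v(z))$$
be the primitive polynomial obtained by clearing denominators. It is homogeneous of some degree $e\ge N$, and has no multiple factors by Lemma \ref{key}. So a generic pencil of polynomials $c_0+F$ has $e$ members with a non-degenerate singular zero. They give isolated solutions of $n+1$ equations of degree $\le R+1$ in $z$ and the parameter of the pencil. By B\'ezout's theorem $e\le(R+1)^{n+1}$.

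Let $\psi$ be one of the combinations of critical values in the theorem. It is not zero, since the numbers (\ref{orders}) are finite. The elements $\ell v(z)$ are integral over $\C[c]$. Hence the monic polynomial whose roots are the products of $\ell$ with the same combination, formed for all triples or quadruples in $Z$, has coefficients in $\C[c]$. These coefficients are homogeneous of degrees at most $eN^4\le e^5$. At the root $\ell\psi$, two non-zero terms of this polynomial must have equal valuations. So $\nu(\ell\psi)$ is the difference of the valuations of two coefficients, divided by a positive integer. All coordinates of $\nu(\psi)$ are therefore at most $e^5+e\le2e^5$ in absolute value. Only finitely many $k$ give such exponents, because the $s^p$ are linearly independent. \qed

\subsection{Proof of Theorem \ref{purepham}}

The minimum exists, since the characters $g\mapsto g^b$ span all functions on $G$. It is attained at some $b\ne0$ with $b_i<a_i$ for all $i$, and such a $b$ lies in $A_R$.

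Take the ideal and the iterated circuit of Example \ref{expham}. The solutions of (\ref{binom}) form one orbit $\{gx:g\in G\}$. At the corresponding critical points $\ini y_b=g^bc_bx^b$, and $w(s_T(b))=1+\sum b_i/a_i$. So Lemmas \ref{deriv} and \ref{transfer} show that $\Spure$ does not exceed the stated sum.

Conversely, let $f$ be the function (\ref{pham}) and let $\varphi$ be generic. The critical points of $f+\varepsilon\varphi$ satisfy $z_i^{a_i}=\varepsilon\psi_i(z)$, where $\psi_i=-(a_i+1)^{-1}\partial\varphi/\partial z_i$ and $\psi_i(0)\ne0$. Fix the roots $\psi_i^{1/a_i}$, and solve the system $z_i=t_i\psi_i(z)^{1/a_i}$ by a power series $z(t)$. The $\mu$ critical points are its values at the points $t=g\cdot(\varepsilon^{1/a_1},\dots,\varepsilon^{1/a_n})$, $g\in G$. The critical values are $\varepsilon\Phi(t)$, where
$$\Phi(t)=\sum_iz_i(t)\psi_i(z(t))+\varphi(z(t))$$
is one and the same power series for all $g$. A monomial $t^b$ with $g_1^b+g_2^b=g_3^b+g_4^b$ contributes nothing to $v_1+v_2-v_3-v_4$. So the order of this factor is at least the corresponding summand in the theorem. By (\ref{orders}) this gives the opposite inequality. \qed

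\section{Proof of Theorem \ref{global}}

The coefficients $c_a\in\K$ are algebraically independent, and $\K$ is algebraically closed. So a generic complex polynomial $F$ has $|Z|$ critical points in the torus, and $D_A=\prod_{z\ne z'}(v(z)-v(z'))$, where $z,z'\in Z$. By Lemma \ref{points} we have $|Z|=N$. By Lemma \ref{key} every factor is non-zero, and its valuation is one of the heights $\sigma_i$. By Lemma \ref{count} exactly $P_i$ factors have valuations greater than $\sigma_i$. Hence $P_{i-1}-P_i$ factors have valuation $\sigma_i$, which is (\ref{vertex}). \qed

\end{document}
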